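\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\itshape Q.E.D.}

\def\ve{\varepsilon}
\def\half{{\textstyle\frac12}}
\def\GH{{\Gamma\backslash\mathfrak H}}
\def\Eis{{\mathfrak E}}
\def\Stil{{\widetilde S}}

\title{Spacing of pseudo-Laplacian eigenvalues\\ by a contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bombieri and Garrett attached to each complex quadratic field $k$ a
self-adjoint pseudo-Laplacian on the modular curve. They showed that its
eigenvalues above $1/4$ come from zeros of $\zeta_k(s)$, that these
eigenvalues are well separated, and hence, under the Riemann Hypothesis
and pair correlation, that no more than $94\%$ of the zeros of
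$\zeta(s)$ give eigenvalues. We give a short proof, in which the
separation comes from Cauchy's theorem and the binomial theorem. It uses
no auxiliary operator, no expansion in truncated Eisenstein series, and
no meromorphic continuation of resolvents.
\end{abstract}

\tableofcontents

\section{Introduction}

Take a complex quadratic field $k$, and let $\theta$ be the sum of the
evaluations at its Heegner points on $\GH$, where
$\Gamma=SL_2(\mathbb Z)$. Restrict $-\Delta$ to the pseudo-Eisenstein
series annihilated by $\theta$, and let $\Stil_\theta$ be the Friedrichs
extension. Write $\lambda_w=w(1-w)$. The main result of Bombieri and
Garrett \cite{BG} has three parts. First, an eigenvalue $\lambda_w>1/4$
of $\Stil_\theta$ can occur only at a zero $w$ of $\zeta_k$. Second, two
such parameters $w$ at large height $T$ are at least
$(1-\ve)\pi/\log T$ apart. Third, the Riemann Hypothesis and
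Montgomery's pair correlation conjecture \cite{M} then allow at most
$94\%$ of the zeros of $\zeta(s)$ to occur. We prove these as Theorem
\ref{criterion}, Corollary \ref{spacing}, and Corollary
\ref{ninety-four}. As in \cite{BG}, we allow any real-linear combination
of such $\theta$. The third part comes out with $93.6\%$, and from pair
correlation alone.

The operator goes back to Colin de Verdi\`ere \cite{CdV}. Zeros of
$\zeta(s)$ had turned up in Haas' numerical list of spectral parameters
for $\GH$, and Hejhal \cite{H} had traced them to a point singularity at
the corner of the fundamental domain. Colin de Verdi\`ere asked whether
a self-adjoint operator permitting this singularity could have those
zeros as true spectral parameters. The result of \cite{BG} limits that
hope.

The difficult part is the separation. The proof in \cite{BG}, recounted
by Sands \cite{S}, brings in a second pseudo-Laplacian, that of Lax and
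Phillips \cite{LP}. One proves that it has compact resolvent, identifies
its eigenfunctions, and shows that expansions in them converge in a
Sobolev norm. The solution of $(-\Delta-\lambda_w)u=\theta$ is continued
in $w$ as a vector-valued function and expanded in those eigenfunctions.
This makes the two spectra interleave. Finally, one moves the
Lax--Phillips spectrum by changing the height of truncation.

Here we replace all of those steps by one computation. Put
$\Phi(s)=\theta E_s$, with $E_s$ the Eisenstein series. For two nearby
zeros $\frac12+i\tau_1$ and $\frac12+i\tau_2$ of $\Phi$, the matter
reduces to the inequality
\[
\int_{-\infty}^\infty
\frac{|\Phi(\frac12+it)|^2}{(t^2-\tau_1^2)(t^2-\tau_2^2)}\,dt\;>\;0.
\]
The integrand is negative only for $\tau_1<|t|<\tau_2$. Let $B$ be the
scattering coefficient, slightly modified. By Cauchy's theorem,
inserting the weight $|1+B|^{2n}$ merely multiplies the integral by
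$\binom{2n}{n}$. For large $n$ this weight concentrates where $B=1$, and
we can keep those points away from $\tau_1\le|t|\le\tau_2$.

Several ideas are borrowed. Theorem \ref{criterion} is proved by
division on the spectral side, as in \cite{BG}. The monotonicity
statement of Theorem \ref{monotone}, the adjustable parameter $a$, and
the use of the bound for $\zeta'/\zeta(1+it)$ are from Section 7 of
\cite{BG}; what differs is the proof of monotonicity. Our computation is
an elementary substitute for the quadrature formulas of de Branges
\cite{dB} and Clark \cite{C}. Carneiro, Ismoilov, and Ramos \cite{CIR}
use such formulas for a similar purpose, to show that a function with
non-positive integral cannot confine its negative values to a short
interval. The weight is de la Vall\'ee Poussin's kernel. The counting in
Lemma \ref{pairs} is the argument of Alon and Yuster \cite{AY}. That
pair correlation by itself puts almost all zeros on the critical line
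was shown by Goldston, Lee, Schettler, and Suriajaya \cite{GLSS}. We do
not discuss the further results of \cite{BG} on operators with two
constraints.

\section{Eisenstein series and Heegner points}

This section fixes notation and states the classical facts that we use.

\subsection{The non-cuspidal spectrum}

The Eisenstein series
$E_s(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Im(\gamma z)^s$
satisfies $E_s=c_sE_{1-s}$, where, with
$\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$,
\begin{equation}\label{c}
c_s=\frac{\xi(2-2s)}{\xi(2s)}
=\sqrt\pi\,\frac{\Gamma(s-\frac12)\,\zeta(2s-1)}{\Gamma(s)\,\zeta(2s)}.
\end{equation}
Let $\Eis^\infty_c$ be the space of pseudo-Eisenstein series
\[
\Psi_\varphi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\varphi(\Im(\gamma z)),\qquad \varphi\in C_c^\infty(0,\infty),
\]
and let $\Eis^0$ be its closure in $L^2(\GH)$. Put $e_0=1$, and
$e_\lambda=E_{\frac12+it}$ for $\lambda=\frac14+t^2$ with $t>0$. Let
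$\mu$ be the measure on $\{0\}\cup(\frac14,\infty)$ which has mass
$3/\pi$ at $0$ and is $dt/2\pi$ elsewhere. For $f\in\Eis_c^\infty$ let
$\widehat f(\lambda)=\int_\GH f\,\overline{e_\lambda}$. The spectral
theorem \cite[Chapter 7]{Iw} says that $f\mapsto\widehat f$ extends to a
unitary map of $\Eis^0$ onto $L^2(\mu)$, and that for
$f\in\Eis^\infty_c$ and every $z$,
\begin{equation}\label{inversion}
(-\Delta f)^{\wedge}(\lambda)=\lambda\,\widehat f(\lambda),\qquad
f(z)=\int\widehat f(\lambda)\,e_\lambda(z)\,d\mu(\lambda).
\end{equation}

\subsection{Eisenstein--Heegner distributions}

For a fundamental discriminant $d<0$, let $\theta_d$ be the sum of the
evaluations at the Heegner points of discriminant $d$, divided by $3$ if
$d=-3$ and by $2$ if $d=-4$. Fix a finite sum
$\theta=\sum_d\nu_d\theta_d$, with real $\nu_d$ not all zero. The
classical evaluation of $E_s$ at Heegner points is
\begin{equation}\label{Phi}
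\Phi(s):=\theta E_s=\frac{\zeta(s)}{\zeta(2s)}
\sum_d\nu_d\Big(\frac{\sqrt{|d|}}2\Big)^sL(s,\chi_d).
\end{equation}
The largest $|d|$ with $\nu_d\ne0$ dominates as $s\to+\infty$, so $\Phi$
is not identically zero. On $\Re(s)\ge\frac12$ it is holomorphic, except
for at most a simple pole at $s=1$. Also,
\begin{equation}\label{FE}
\Phi(s)=c_s\,\Phi(1-s),\qquad \Phi(\overline s)=\overline{\Phi(s)}.
\end{equation}

\subsection{Estimates}

In the region $\Re(s)\ge\frac12$, $|s|\ge2$, we have the standard bounds
\begin{equation}\label{bounds}
\zeta(s)\ll|s|^{\frac16+\ve},\quad
L(s,\chi_d)\ll|s|^{\frac14+\ve},\quad
\zeta(2s-1)\ll|s|,\quad
\frac1{\zeta(2s)}\ll|s|^\ve .
\end{equation}
The second is the convexity bound, and the others are in
\cite[Chapters III and V]{T}. Fix $a_0\ge1$ with $a_0\ge\sqrt{|d|}/2$
for every $d$ occurring in $\theta$. Since $\frac16+\frac14<\frac37$, in
the same region
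\begin{equation}\label{growth}
a^{-s}\,\Phi(s)\ll|s|^{3/7}\qquad(a\ge a_0).
\end{equation}
Like \cite{BG}, we also use Littlewood's estimate \cite[\S5.17]{T}
\begin{equation}\label{Littlewood}
\frac{\zeta'}{\zeta}(1+it)\ll\frac{\log t}{\log\log t}
\qquad(t\to+\infty).
\end{equation}

\section{Eigenvalues of pseudo-Laplacians}

\subsection{The Friedrichs extension}

Let $\Eis^1$ be the Hilbert space of $u\in\Eis^0$ with finite norm
$\big(\int(1+\lambda)|\widehat u|^2\,d\mu\big)^{1/2}$. Put
$g(\lambda)=\overline{\theta e_\lambda}$. By \eqref{inversion},
\begin{equation}\label{theta}
\theta f=\int\widehat f\;\overline g\;d\mu\qquad(f\in\Eis_c^\infty).
\end{equation}
By \eqref{growth}, $\int|g|^2(1+\lambda)^{-1}d\mu<\infty$. Thus
\eqref{theta} defines a continuous functional $\theta$ on all of
$\Eis^1$. The following routine lemma shows that $\Stil_\theta$ is
defined, and identifies its form domain.

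\begin{lem}\label{dense}
The space $\Eis_c^\infty\cap\ker\theta$ is dense in $\Eis^0$, and its
closure in $\Eis^1$ is $\Eis^1\cap\ker\theta$.
\end{lem}

\begin{proof}
We have $\theta\Psi_\varphi=\sum_y m(y)\varphi(y)$, where $y$ runs over
the heights of the $\Gamma$-translates of the Heegner points, a locally
finite subset of $(0,\infty)$. Some coefficient $m(y_0)$ is non-zero,
since $\Phi(s)=\sum_y m(y)y^s$ for $\Re(s)>1$. Take a decreasing
sequence of test functions $\varphi_n\ge0$ with $\varphi_n(y_0)=1$ and
supports shrinking to $y_0$. Then $\Psi_{\varphi_n}\to0$ in $L^2$ by
dominated convergence, while $\theta\Psi_{\varphi_n}\to m(y_0)$. So
$\theta$ is discontinuous on $\Eis_c^\infty$ for the $L^2$ norm, and its
kernel is dense in $\Eis^0$.

Next, suppose that $v\in\Eis^1$ is orthogonal in $\Eis^1$ to
$\Eis_c^\infty$. Convolution with a smooth, compactly supported
point-pair invariant of integral $1$ preserves $\Eis_c^\infty$. It
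multiplies $\widehat f$ by the Selberg transform $r(\lambda)$, which is
entire, decreases rapidly as $\lambda\to+\infty$, and has $r(0)=1$
\cite[\S1.8]{Iw}. Hence $(1+\lambda)\,\overline r\,\widehat v$ lies in
$L^2(\mu)$ and is orthogonal there to every $\widehat f$. This forces
$v=0$, so $\Eis^\infty_c$ is dense in $\Eis^1$. Finally, fix
$f_0\in\Eis_c^\infty$ with $\theta f_0=1$. If $f_n\in\Eis_c^\infty$ tend
to $u\in\Eis^1\cap\ker\theta$, so do the elements
$f_n-(\theta f_n)f_0$ of $\ker\theta$.
\end{proof}

The \emph{pseudo-Laplacian} $\Stil_\theta$ is the Friedrichs extension,
in $\Eis^0$, of $-\Delta$ with domain $\Eis_c^\infty\cap\ker\theta$. By
the lemma, it is the self-adjoint operator attached to the form
$\int\lambda|\widehat u|^2d\mu$ on $\Eis^1\cap\ker\theta$.

\subsection{Criterion for an eigenvalue}

For a zero $w=\frac12+i\tau$ of $\Phi$, with $\tau>0$, define the real
number
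\begin{equation}\label{J}
J(w)=\int\frac{|g|^2\,d\mu}{\lambda-\lambda_w}
=-\frac{3\,\theta(1)^2}{\pi\lambda_w}
+\frac1{4\pi}\int_{-\infty}^\infty
\frac{|\Phi(\frac12+it)|^2}{t^2-\tau^2}\,dt .
\end{equation}
The integral converges absolutely. In \cite{BG} this number is written
$\theta u_{\theta,w}$.

\begin{thm}\label{criterion}
Let $w=\frac12+i\tau$ with $\tau>0$. Then $\lambda_w$ is an eigenvalue
of $\Stil_\theta$ if and only if $\Phi(w)=0$ and $J(w)=0$. In
particular, for $\theta=\theta_d$ and $k=\mathbb Q(\sqrt d)$, every
eigenvalue $\lambda_w>\frac14$ has $\zeta_k(w)=0$.
\end{thm}

\begin{proof}
A non-zero $u\in\Eis^1\cap\ker\theta$ is a $\lambda_w$-eigenfunction
exactly when the functional
$f\mapsto\int(\lambda-\lambda_w)\widehat f\;\overline{\widehat u}\,d\mu$
on $\Eis^1$ vanishes on $\ker\theta$, that is, when it is a multiple of
$\theta$. This means that $(\lambda-\lambda_w)\widehat u=\kappa g$ for a
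constant $\kappa$. Since $\mu$ has no atom at $\lambda_w$, we have
$\kappa\ne0$, and may take $\kappa=1$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{strong}
\int_{\tau-\ve}^{\tau+\ve}\big|g(\tfrac14+t^2)\big|\,dt\ll\ve^{3/2}
\qquad(\ve\to0^+),
\end{equation}
so $\Phi(w)=0$ by continuity. Then $J(w)=\theta u=0$. Conversely, if
$\Phi(w)=0$, then $\widehat u=g/(\lambda-\lambda_w)$ defines a non-zero
$u\in\Eis^1$ with $\theta u=J(w)$, and this is an eigenfunction when
$J(w)=0$.
\end{proof}

\begin{rem}
The step from $(\lambda-\lambda_w)\widehat u=g$ to \eqref{strong} uses
nothing about $g$. So it also gives the necessary condition of
\cite[\S4.1]{BG} for an arbitrary continuous functional on $\Eis^1$.
\end{rem}

\section{Separation of spectral parameters}

\subsection{A modified scattering coefficient}

For $a_0\le a\le e\,a_0$, put
\[
B_a(s)=a^{1-2s}\Big(\frac{s-1}{s}\Big)^2c_s .
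\]

\begin{lem}\label{B}
The function $B_a$ is holomorphic and bounded on $\Re(s)\ge\frac12$. On
the boundary, $B_a(\frac12+it)=e^{-i\psi_a(t)}$ with $\psi_a$ real and
smooth, and, uniformly in $a$,
\[
\psi_a'(t)=2\log t+O\Big(\frac{\log t}{\log\log t}\Big)
\qquad(t\to+\infty).
\]
\end{lem}

\begin{proof}
By \eqref{c}, the only pole of $c_s$ in $\Re(s)\ge\frac12$ is the simple
pole at $s=1$, and $|B_a|=1$ on the boundary. By \eqref{bounds} and
Stirling's formula, $B_a$ has at most polynomial growth in the
half-plane, so it is bounded by the Phragm\'en--Lindel\"of principle.
For $t>0$, up to a constant,
\[
\psi_a(t)=2t\log a+4\arg(\half+it)+2\arg\xi(1+2it).
\]
Therefore
\[
\psi_a'(t)=2\,\Re\,\frac{\Gamma'}{\Gamma}(\half+it)
+4\,\Re\,\frac{\zeta'}{\zeta}(1+2it)+O(1),
\]
and we apply Stirling's formula and \eqref{Littlewood}.
\end{proof}

\subsection{Monotonicity at nearby zeros}

\begin{thm}\label{monotone}
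There are positive constants $C$ and $T_0$, depending only on $\theta$,
with the following property. If $w_1=\frac12+i\tau_1$ and
$w_2=\frac12+i\tau_2$ are zeros of $\Phi$ with $\tau_1\ge T_0$ and
\begin{equation}\label{close}
0<\tau_2-\tau_1\le
\frac{\pi}{\log\tau_1}\Big(1-\frac{C}{\log\log\tau_1}\Big),
\end{equation}
then $J(w_1)<J(w_2)$.
\end{thm}

\begin{proof}
Put
\[
h(s)=\frac{\Phi(s)\,\Phi(1-s)}
{(\lambda_s-\lambda_{w_1})(\lambda_s-\lambda_{w_2})},
\qquad K=\{t\in\mathbb R:\tau_1\le|t|\le\tau_2\}.
\]
We regard functions on the line $s=\frac12+it$ as functions of $t$.
There $h=|\Phi|^2/\big((t^2-\tau_1^2)(t^2-\tau_2^2)\big)$ is real,
integrable, and positive almost everywhere outside $K$. By \eqref{J},
\[
\frac{J(w_2)-J(w_1)}{\lambda_{w_2}-\lambda_{w_1}}
=\frac{3\,\theta(1)^2}{\pi\lambda_{w_1}\lambda_{w_2}}
+\frac1{4\pi}\int_{\mathbb R}h\,dt ,
\]
so it suffices to prove that $\int_{\mathbb R}h\,dt>0$.

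First we choose $a$ so that $B_a\ne1$ on $K$. Let
$\tau=(\tau_1+\tau_2)/2$, which we may suppose exceeds $\pi$. As $a$
runs over $[a_0,e\,a_0]$, the factor $a^{-2i\tau}$ covers the unit
circle, so we can fix $a$ with $B_a(\frac12+i\tau)=-1$. Write $B=B_a$.
By Lemma \ref{B}, for suitable $C$ and $T_0$ we have
\[
|\psi_a'|\le2\log\tau_1\cdot\Big(1+\frac C{\log\log\tau_1}\Big)
\quad\text{on }[\tau_1,\tau_1+1]\supset[\tau_1,\tau_2].
\]
With \eqref{close}, this gives $|\psi_a(t)-\psi_a(\tau)|<\pi$ on
$[\tau_1,\tau_2]$. So $B\ne1$ on that interval, and by conjugation on
all of $K$. On the other hand, $B$ takes the value $1$ somewhere on the
line, since $\psi_a(t)\to\infty$.

Next, by the functional equation \eqref{FE}, for every integer $m\ge1$,
\[
h(s)\,B(s)^m=
\Big(a^{\frac12-s}\,\frac{s-1}{s}\,\Phi(s)\Big)^2
\frac{B(s)^{m-1}}{(\lambda_s-\lambda_{w_1})(\lambda_s-\lambda_{w_2})}.
\]
This is holomorphic on $\Re(s)\ge\frac12$: the pole of $\Phi$ is
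cancelled, and the four simple zeros $\frac12\pm i\tau_j$ of the
denominator are zeros of $\Phi$. It is $O(|s|^{-3})$ there, by
\eqref{growth} and Lemma \ref{B}. Closing the contour to the right gives
\[
\int_{\mathbb R}h\,B^m\,dt=0 .
\]
By conjugation the same holds for $m\le-1$. On the line
$|1+B|^{2n}=B^{-n}(1+B)^{2n}$, so the binomial theorem gives
\begin{equation}\label{key}
\binom{2n}{n}\int_{\mathbb R}h\,dt=\int_{\mathbb R}h\,|1+B|^{2n}\,dt
\qquad(n\ge1).
\end{equation}

Finally, $M=\max_K|1+B|$ is less than $2$. Take $M<M'<2$. The set $U$ of
$t$ where $|1+B|>M'$ is open, non-empty, and disjoint from $K$, so
$\int_Uh\,dt>0$. The right side of \eqref{key} is at least
\[
(M')^{2n}\int_Uh\,dt\;-\;M^{2n}\int_K|h|\,dt,
\]
which is positive for large $n$.
\end{proof}

\begin{cor}\label{spacing}
If $T_0\le\tau_1<\tau_2$, and $\frac14+\tau_1^2$ and $\frac14+\tau_2^2$
are eigenvalues of $\Stil_\theta$, then
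\[
\tau_2-\tau_1>\frac{\pi}{\log\tau_1}\Big(1-\frac{C}{\log\log\tau_1}\Big).
\]
\end{cor}

\begin{proof}
By Theorem \ref{criterion}, both $\Phi$ and $J$ vanish at
$\frac12+i\tau_1$ and at $\frac12+i\tau_2$. So \eqref{close} must fail.
\end{proof}

\section{Comparison with pair correlation}

The count in \cite[\S7.5]{BG} rests on the remark that, of two close
zeros, at least one gives no eigenvalue. One zero may belong to many
close pairs, so a further step is needed to get a proportion of zeros.
The next lemma supplies it.

\subsection{Counting close pairs}

\begin{lem}[after Alon and Yuster]\label{pairs}
For real numbers $x_1\le\dots\le x_\ell$, with $\ell\ge1$, let
$Q(\delta)$ be the number of pairs $m<n$ with $x_n-x_m\le\delta$. Then,
for $\delta>0$,
\[
Q(2\delta)\le3\,Q(\delta)+\ell-1 .
\]
\end{lem}

\begin{proof}
We use induction, the case $\ell=1$ being trivial. Call two terms
\emph{neighbors} if they have distinct indices and differ by at most
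$\delta$. Let $q$ be the largest number of neighbors of any term, and
let $x$ be the last term with $q$ neighbors. The terms in
$[x-2\delta,x-\delta)$ are neighbors of each other, so there are at most
$q+1$ of them. The terms in $(x+\delta,x+2\delta]$ are also neighbors of
each other, and each has fewer than $q$ neighbors, so there are at most
$q$ of them. Thus deleting $x$ lowers $Q(\delta)$ by $q$, and lowers
$Q(2\delta)$ by at most $3q+1$.
\end{proof}

\subsection{The proportion of zeros giving eigenvalues}

List the zeros $\rho_n$ of $\zeta(s)$ in the upper half-plane, with
multiplicity, in order of their ordinates
$\gamma_1\le\gamma_2\le\cdots$. Let $N=N(T)$ be the number with
$\gamma_n\le T$, and let
\[
P_T(\beta)=\#\Big\{m<n\le N:\ \gamma_n-\gamma_m\le\frac{2\pi\beta}{\log T}\Big\}.
\]
The pair correlation conjecture asserts that, for each $\beta>0$,
\begin{equation}\label{PC}
\lim_{T\to\infty}\frac{P_T(\beta)}{N(T)}=p(\beta)
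:=\int_0^\beta\Big(1-\Big(\frac{\sin\pi u}{\pi u}\Big)^2\Big)\,du .
\end{equation}

\begin{cor}\label{ninety-four}
Assume \eqref{PC} for $0<\beta<\frac12$. Then fewer than $94\%$ of the
zeros of $\zeta(s)$ give eigenvalues of $\Stil_\theta$. More precisely,
if $N_\theta(T)$ is the number of $n\le N(T)$ for which
$\lambda_{\rho_n}$ is an eigenvalue, then
\[
\limsup_{T\to\infty}\frac{N_\theta(T)}{N(T)}
\;\le\;1-p(\tfrac12)+3\,p(\tfrac14)\;<\;0.936 .
\]
\end{cor}

\begin{proof}
Fix $0<\beta<\frac12$, and fix $T_1\ge T_0$ so large that
$1-C/\log\log t\ge2\beta$ for $t\ge T_1$. Cut the list
$\gamma_1,\dots,\gamma_N$ at every gap larger than $2\pi\beta/\log T$,
and let $b$ be the number of resulting blocks. Every pair counted by
$P_T(\beta)$ lies within one block. Summing Lemma \ref{pairs} over the
blocks, with $\delta=\pi\beta/\log T$, gives
\[
b\le N-P_T(\beta)+3\,P_T(\beta/2).
\]

Now delete the indices $n$ for which $\gamma_n<T_1$, or for which
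$\gamma_n$ occurs more than once in the list. There are at most
$2P_T(0)+O(1)$ of these. This is $o(N)$, by \eqref{PC} for arbitrarily
small arguments. Each remaining $\rho_n$ is on the critical line, since
otherwise $1-\overline{\rho_n}$ would be a second zero with the same
ordinate. By \eqref{Phi}, it is a zero of $\Phi$.

The deletions break the blocks into at most $b+o(N)$ runs of consecutive
indices. Adjacent zeros in a run satisfy \eqref{close}. So $J$ increases
strictly along each run, by Theorem \ref{monotone}, and vanishes at most
once on it. By Theorem \ref{criterion},
\[
N_\theta(T)\le b+o(N)\le\big(1-p(\beta)+3\,p(\beta/2)+o(1)\big)N .
\]
Let $T\to\infty$, and then $\beta\to\frac12$. The alternating series
\[
p(\beta)=\frac{\pi^2\beta^3}{9}-\frac{2\pi^4\beta^5}{225}
+\frac{\pi^6\beta^7}{2205}-\frac{2\pi^8\beta^9}{127575}+\cdots
\]
gives $p(\frac12)>0.1131$ and $p(\frac14)<0.01632$, and the numerical
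bound follows.
\end{proof}

\begin{thebibliography}{GLSS}

\bibitem[AY]{AY} N. Alon, R. Yuster, \emph{The 123 theorem and its
extensions}, J. Combin. Theory Ser. A \textbf{72} (1995), 322--331.

\bibitem[BG]{BG} E. Bombieri, P. Garrett, \emph{Designed
pseudo-Laplacians}, arXiv:2002.07929 (2020).

\bibitem[dB]{dB} L. de Branges, \emph{Hilbert Spaces of Entire
Functions}, Prentice-Hall, 1968.

\bibitem[CIR]{CIR} E. Carneiro, T. Ismoilov, A. P. Ramos, \emph{Sign
uncertainty and de Branges spaces}, arXiv:2408.01186 (2024).

\bibitem[C]{C} D. N. Clark, \emph{One dimensional perturbations of
restricted shifts}, J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens II},
Ann. Inst. Fourier \textbf{33} (1983), 87--113.

\bibitem[GLSS]{GLSS} D. A. Goldston, J. Lee, J. Schettler,
A. I. Suriajaya, \emph{Pair correlation conjecture for the zeros of the
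Riemann zeta-function I: simple and critical zeros}, arXiv:2503.15449
(2025).

\bibitem[H]{H} D. Hejhal, \emph{Some observations concerning eigenvalues
of the Laplacian and Dirichlet $L$-series}, in Recent Progress in
Analytic Number Theory, vol. 2, Academic Press, 1981, 95--110.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic
Forms}, 2nd edition, Amer. Math. Soc., 2002.

\bibitem[LP]{LP} P. Lax, R. Phillips, \emph{Scattering Theory for
Automorphic Functions}, Princeton Univ. Press, 1976.

\bibitem[M]{M} H. L. Montgomery, \emph{The pair correlation of zeros of
the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973),
181--193.

\bibitem[S]{S} A. Sands, \emph{Automorphic Hamiltonians, Epstein zeta
functions, and Kronecker limit formulas}, arXiv:2208.02082 (2022).

\bibitem[T]{T} E. C. Titchmarsh, \emph{The Theory of the Riemann
Zeta-Function}, 2nd edition, revised by D. R. Heath-Brown, Oxford Univ.
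Press, 1986.

\end{thebibliography}

\end{document}
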